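\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,cite}

\def\a{{\bf a}}
\def\g{{\bf g}}
\def\h{{\bf h}}
\def\w{{\bf w}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\Kb{\bar{K}}
\DeclareMathOperator{\erfinv}{erfinv}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Thresholds for $\ell_1$-optimization, one measurement at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{{\bf Abstract}}\vspace*{0.1in}

In 2009 Stojnic \cite{Sto09} obtained explicit lower bounds on the strong, sectional, and weak thresholds of $\ell_1$-optimization, and on the weak threshold for non-negative vectors. His proof and its later simplifications depend on Gordon's min-max comparison inequality and on Gaussian concentration. In this paper we prove all four bounds, with the same constants and with exponentially small failure probability, using neither tool. We attach an exponential moment to each compact subset of the sphere and show that, on average, one random measurement shrinks it by a fixed factor. The proof consists of integrating the derivative of a convex function of one variable. The thresholds then follow from Chernoff's argument for sums of independent random variables.

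\vspace*{0.2in}\noindent{\bf Index Terms: Compressed sensing; $\ell_1$-optimization; random subspaces.}

\section{Introduction}
\label{sec:intro}

A basic problem of compressed sensing is to find a $k$-sparse vector $\x\in R^n$, that is, one with at most $k$ nonzero components, from the measurements
\begin{equation}
A\x=\y, \label{eq:system}
\end{equation}
where $A$ is an $m\times n$ matrix and $m<n$. The method of $\ell_1$-optimization solves
\begin{equation}
\min\ \|\x\|_1\quad\mbox{subject to}\quad A\x=\y. \label{eq:l1}
\end{equation}
We say that it \emph{recovers} a vector if that vector is the unique minimizer for the measurements it generates. As in \cite{Sto09}, we take $m=\alpha n$ and $k=\beta n$ with constants $\alpha,\beta\in(0,1)$, and we assume throughout that the null-space $Y$ of $A$ is uniformly distributed among the $(n-m)$-dimensional subspaces of $R^n$. An event has \emph{overwhelming probability} if the probability of its complement decays exponentially in $n$.

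For a given $\alpha$ one asks how large $\beta$ can be if recovery is to succeed with overwhelming probability. The answer is called the \emph{strong} threshold when all $k$-sparse vectors must be recovered simultaneously. It is called the \emph{sectional} threshold when the support is fixed in advance, and the \emph{weak} threshold when the signs are fixed too.

That $\beta$ can be a positive constant was shown in \cite{CT,Don}. Donoho \cite{Don}, and Donoho and Tanner \cite{DT} for non-negative vectors, obtained explicit thresholds by counting faces of projected polytopes. Rudelson and Vershynin \cite{RV} brought in Gordon's escape through a mesh theorem \cite{Gor88}, by which $Y$ is likely to miss any subset of the sphere whose Gaussian width is somewhat below $\sqrt m$. Stojnic then estimated the relevant widths through Lagrange duality. His main results \cite[Theorems 3, 4, 5, and 7]{Sto09} match the weak thresholds of \cite{Don,DT}. They improve the sectional bound of \cite{Don} and, for $\alpha$ near $1$, the strong one.

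The width estimates have since been reduced to a few lines \cite{CRPW,ALMT,Sto13}. Combining them with Gordon's theorem gives the simplest earlier proof that we know; see \cite{Tropp} or \cite[Chapter 9]{FR} for expositions of this route. Its difficulty now lies almost entirely in the escape theorem. That theorem is derived from a comparison inequality for the min-max of doubly indexed Gaussian processes \cite{Gor85}, followed by the concentration inequality for Lipschitz functions. A second route \cite{ALMT,MT} uses the conic kinematic and Steiner formulas and the concentration of intrinsic volumes. It requires a convex cone, and the cones in the strong and sectional problems are not convex.

Here these tools are replaced by Lemma \ref{lm:cut}, which concerns a single row of $A$. Apart from calculus and the rotation invariance of Gaussian vectors, its proof uses only the fact that a finite convex function on $R^n$ is differentiable almost everywhere \cite[Theorem 25.5]{Rock}.

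The paper is arranged as follows. Section \ref{sec:key} proves the null-space characterization and a bound on the probability that $Y$ meets a given set. Section \ref{sec:general} derives the three thresholds for general $\x$, and Section \ref{sec:signed} treats non-negative $\x$. Section \ref{sec:discuss} relates the argument to earlier work and records two further consequences.

\section{Key theorems}
\label{sec:key}

Below, $X$ is a standard normal variable and $\h$ is a standard normal vector in $R^n$, independent of each other. We write $t_+=\max(t,0)$ and $t_-=\max(-t,0)$. The letter $K$ denotes a $k$-element subset of $\{1,\dots,n\}$, and $\Kb$ its complement.

We begin with the standard description of the directions that can prevent recovery. They form the following compact subsets of the unit sphere $S^{n-1}$:
\begin{align*}
S_{sec}(K)&=\Big\{\w\in S^{n-1}:\ \sum_{i\in\Kb}|\w_i|\leq\sum_{i\in K}|\w_i|\Big\},
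&S_s&=\bigcup_{|K|=k}S_{sec}(K),\\
S_w&=\Big\{\w\in S^{n-1}:\ \sum_{i\in\Kb}|\w_i|\leq-\sum_{i\in K}\w_i\Big\},
&S_w^+&=\{\w\in S_w:\ \w_i\geq0,\ i\in\Kb\}.
\end{align*}
When $K$ is fixed we abbreviate $S_{sec}(K)$ to $S_{sec}$.

\begin{theorem}[Null-space characterization]\label{thm:null}
Problem (\ref{eq:l1}) recovers every $k$-sparse vector if $Y$ misses $S_s$, every vector supported in $K$ if $Y$ misses $S_{sec}$, and every non-negative vector supported in $K$ if $Y$ misses $S_w$. If the constraints $\x_i\geq0$ are added to (\ref{eq:l1}), the last conclusion holds whenever $Y$ misses $S_w^+$.
\end{theorem}
\begin{proof}
Suppose that $\x$ is supported in $K$ and is not recovered. Then there is a feasible $\x+\w$ with $0\neq\w\in Y$ and $\|\x+\w\|_1\leq\|\x\|_1$, that is,
\[
\sum_{i\in\Kb}|\w_i|\leq\sum_{i\in K}\big(|\x_i|-|\x_i+\w_i|\big).
\]
The $i$-th term on the right is at most $|\w_i|$, and it is at most $-\w_i$ if $\x_i\geq0$. Under the added constraints, feasibility also gives $\w_i\geq0$ on $\Kb$. In each case $\w/\|\w\|_2$ lies in the corresponding set.
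\end{proof}

We next bound the probability that $Y$ meets a compact set $S\subseteq S^{n-1}$. Fix $0<\lambda<1$ and put
\[
W(S)=E\max_{\w\in S}e^{\lambda(\h^T\w)^2/2},\qquad W(\emptyset)=0.
\]
Since $Ee^{\lambda X^2/2}=(1-\lambda)^{-1/2}$, every nonempty $S$ satisfies
\begin{equation}
(1-\lambda)^{-1/2}\leq W(S)\leq(1-\lambda)^{-n/2}, \label{eq:range}
\end{equation}
with equality on the left for a single point. For the unit sphere of a $d$-dimensional subspace, $W$ equals $(1-\lambda)^{-d/2}$, so the loss of one dimension multiplies it by $\sqrt{1-\lambda}$. The next lemma says that a random hyperplane does at least this well on every set.

\begin{lemma}[One measurement]\label{lm:cut}
Let $S\subseteq S^{n-1}$ be compact and let $\a$ be a standard normal vector in $R^n$. Then
\[
E\,W(S\cap\a^\perp)\leq\sqrt{1-\lambda}\;W(S).
\]
\end{lemma}
\begin{proof}
Assume that $S\neq\emptyset$, take $\a$ independent of $\h$, and set
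\[
N(\h)=\max_{\w\in S}|\h^T\w|,\qquad f(s)=e^{\lambda N(\h+s\a)^2/2}\quad(s\in R).
\]
If $\w\perp\a$, then $\h^T\w=(\h+s\a)^T\w$ for all $s$. Hence $E\,W(S\cap\a^\perp)\leq E\inf f$, and we compute the right side exactly. The function $f$ is convex and bounded below, so, with $f'$ its right derivative,
\[
f(0)-\inf f=\int_0^\infty f'(s)_-\,ds+\int_{-\infty}^0f'(s)_+\,ds.
\]
Replacing $\a$ by $-\a$ exchanges the two integrals. Taking expectations therefore gives
\begin{equation}
W(S)-E\inf f=2\int_0^\infty E\,f'(s)_-\,ds. \label{eq:drop}
\end{equation}

Fix $s$ and let $c=\sqrt{1+s^2}$. The vectors $\g=(\h+s\a)/c$ and $\tilde\g=(\a-s\h)/c$ are independent and standard normal, and $\a=(s\g+\tilde\g)/c$. Almost surely the convex function $N$ is differentiable at $c\g$. Let $\hat\w\in S\cup(-S)$ satisfy $\g^T\hat\w=N(\g)$. The linear form given by $\hat\w$ lies below $N$ and touches it at $c\g$, so $\hat\w=\nabla N(c\g)$. Thus $\hat\w$ is a \emph{unit} vector determined by $\g$, and $\xi=\hat\w^T\tilde\g$ is standard normal and independent of $\g$. By the chain rule,
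\[
f'(s)=\lambda\,cN(\g)\,(\hat\w^T\a)\,f(s)=\lambda N(\g)\big(sN(\g)+\xi\big)e^{\lambda(1+s^2)N(\g)^2/2}.
\]

For every $s$ the pair $(N(\g),\xi)$ has the law of $(r,X)$, where $r=N(\h)$ is almost surely positive. Tonelli's theorem and the substitution $t=sr$ turn (\ref{eq:drop}) into
\[
W(S)-E\inf f=2\lambda\,E\Big[e^{\lambda r^2/2}\int_0^\infty(t+X)_-\,e^{\lambda t^2/2}\,dt\Big]=\kappa\,W(S),
\]
where, by the independence of $r$ and $X$, the number $\kappa$ depends on $\lambda$ alone. To find it, let $S$ be a single point. Then $\inf f=1$ almost surely and $W(S)=(1-\lambda)^{-1/2}$, so $1-\kappa=\sqrt{1-\lambda}$.
\end{proof}

\begin{theorem}[Escape bound]\label{thm:escape}
For every compact $S\subseteq S^{n-1}$ and every $0<\lambda<1$,
\[
P(Y\cap S\neq\emptyset)\leq(1-\lambda)^{(m+1)/2}\,W(S).
\]
\end{theorem}
\begin{proof}
By rotation invariance, $Y$ has the law of $\a_1^\perp\cap\dots\cap\a_m^\perp$ for independent standard normal vectors $\a_j$. Apply Lemma \ref{lm:cut} to each $\a_j$, conditionally on the earlier ones.\footnote{By compactness, the maximum in the definition of $W(S\cap\a_1^\perp\cap\dots\cap\a_j^\perp)$, taken as $0$ over the empty set, is upper semicontinuous in $(\h,\a_1,\dots,\a_j)$. In particular it is measurable.} This gives $E\,W(S\cap Y)\leq(1-\lambda)^{m/2}W(S)$. By (\ref{eq:range}), the left side is at least $(1-\lambda)^{-1/2}P(Y\cap S\neq\emptyset)$.
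\end{proof}

We will use the theorem in the following form, in which $w(\h,S)=\max_{\w\in S}\h^T\w$.

\begin{corollary}\label{cor:sum}
Let $u,v:R\to[0,\infty)$ be continuous functions of at most quadratic growth that do not depend on $n$. Let $S\subseteq S^{n-1}$ be compact and nonempty, and suppose that for all $\h\in R^n$
\[
w(\h,S)\leq B(\h)=\Big(\sum_{i\in K}u(\h_i)+\sum_{i\in\Kb}v(\h_i)\Big)^{1/2}.
\]
If $\alpha>E(B^2)/n=\beta Eu(X)+(1-\beta)Ev(X)$, then $P(Y\cap S\neq\emptyset)\leq2e^{-\rho n}$, where $\rho>0$ depends only on $\alpha,\beta,u,v$.
\end{corollary}
\begin{proof}
For $\w\in S$ we have $|\h^T\w|\leq\max(B(\h),B(-\h))$, so $W(S)\leq2Ee^{\lambda B^2/2}$. By Theorem \ref{thm:escape} and the independence of the $\h_i$, the probability is at most $2e^{n\Lambda(\lambda)}$, where
\begin{equation}
\Lambda(\lambda)=\frac\alpha2\log(1-\lambda)+\beta\log Ee^{\lambda u(X)/2}+(1-\beta)\log Ee^{\lambda v(X)/2}. \label{eq:Lambda}
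\end{equation}
The growth assumption makes $\Lambda$ finite and differentiable near $0$. Since $\Lambda(0)=0$ and $2\Lambda'(0)=E(B^2)/n-\alpha<0$, a small $\lambda>0$ gives $\Lambda(\lambda)<0$.
\end{proof}

\section{Probabilistic analysis of the null-space characterizations -- general $\x$}
\label{sec:general}

It remains to find a function $B$ for each set and to bound $E(B^2)$. We add a multiple $\nu\geq0$ of the inequality defining the set to $\h^T\w$, and then apply Cauchy--Schwarz. This is the duality idea of \cite{Sto09}, with a deterministic multiplier as in \cite{CRPW,ALMT,Sto13}.

Let $\phi$ be the density of $X$, let $Q(t)=P(X>t)$, and let $q(\nu)=E(X-\nu)_+^2$. One estimate serves for all the thresholds: if $\tau\leq\nu$, then
\begin{equation}
q(\nu)\leq\int_\tau^\infty(t-\nu)^2\phi(t)\,dt=(1+\nu^2)Q(\tau)+(\tau-2\nu)\phi(\tau). \label{eq:q}
\end{equation}
The quantile functions of $|X|$ and of $X$ are
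\[
F_a^{-1}(t)=\sqrt2\erfinv(t),\qquad F_c^{-1}(t)=\sqrt2\erfinv(2t-1).
\]
Substituting these and $2\phi(\sqrt2z)=\sqrt{2/\pi}\,e^{-z^2}$ into our statements gives the formulas of \cite{Sto09}. Those formulas contain a small parameter $\epsilon>0$ and the solution $\theta$ of an equation. We allow any $\epsilon\in[0,1)$ and any solution $\theta\in[\beta,1]$, where a solution is understood to make both sides of the equation finite.

\subsection{Strong threshold}

\subsubsection{Upper-bounding $w(\h,S_s)$}

For $\w\in S_{sec}(K)$ and $\nu\geq0$,
\begin{equation}
\h^T\w\leq\sum_{i\in K}(|\h_i|+\nu)|\w_i|+\sum_{i\in\Kb}(|\h_i|-\nu)|\w_i|
\leq\Big(\sum_{i\in K}(|\h_i|+\nu)^2+\sum_{i\in\Kb}(|\h_i|-\nu)_+^2\Big)^{1/2}. \label{eq:cs}
\end{equation}
To remove the dependence on $K$, let $b=F_a^{-1}(1-\beta)$ and suppose that $\nu\leq b$. For $t\geq0$,
\[
(t+\nu)^2\leq(t-\nu)_+^2+4\nu(t-b)_++4\nu b.
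\]
Indeed, the left side equals $(t-\nu)_+^2+4\nu t$ if $t\geq\nu$, and it is at most $4\nu^2\leq4\nu b$ otherwise. Using this for the $\beta n$ indices in $K$, we obtain
\begin{equation}
w(\h,S_s)\leq B_s=\Big(\sum_{i=1}^n\big[(|\h_i|-\nu)_+^2+4\nu(|\h_i|-b)_++4\nu b\beta\big]\Big)^{1/2}. \label{eq:Bs}
\end{equation}

\subsubsection{Computing an upper bound on $E(B_s^2)$}

Let $\theta\in[\beta,1]$ solve
\begin{equation}
(1-\epsilon)\nu=F_a^{-1}\big((1+\epsilon)(1-\theta)\big),\quad\mbox{where}\quad
\tau=F_a^{-1}(1-\theta),\quad\nu=\frac{2\phi(\tau)-4\phi(b)}{\theta}. \label{eq:ths}
\end{equation}
Then $\theta=2Q(\tau)$ and $\tau\leq b$. Since $F_a^{-1}$ is increasing, $(1-\epsilon)\nu\geq\tau\geq0$. Moreover, $\theta\nu\leq2\phi(\tau)-2\phi(b)=2\int_\tau^bt\phi(t)\,dt\leq b\theta$. Thus $0\leq\tau\leq\nu\leq b$, and both (\ref{eq:q}) and (\ref{eq:Bs}) apply. As $E(|X|-b)_++b\beta=2\phi(b)$, we find
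\begin{align}
\frac{E(B_s^2)}n=2q(\nu)+8\nu\phi(b)
&\leq\theta(1+\nu^2)+2\tau\phi(\tau)-2\nu\big(2\phi(\tau)-4\phi(b)\big)\nonumber\\
&=\theta+2\tau\phi(\tau)-\theta\nu^2. \label{eq:EBs}
\end{align}
This yields Theorem 3 of \cite{Sto09}.

\begin{theorem}[Strong threshold]\label{thm:strong}
Let the null-space of $A$ be uniformly distributed, and let $\theta,\tau,\nu$ satisfy (\ref{eq:ths}) with $b=F_a^{-1}(1-\beta)$. If
\[
\alpha>\theta+2\tau\phi(\tau)-\frac{\big(2\phi(\tau)-4\phi(b)\big)^2}{\theta},
\]
then with overwhelming probability (\ref{eq:l1}) recovers every $k$-sparse vector.
\end{theorem}
\begin{proof}
By (\ref{eq:Bs}) and (\ref{eq:EBs}), Corollary \ref{cor:sum} applies to $S_s$, with $u=v$. Now use Theorem \ref{thm:null}.
\end{proof}

\subsection{Weak threshold}

Fix a support $K$ and a sign pattern on it. Changing the signs of coordinates preserves the $\ell_1$-norm and the law of $Y$, so we may take all the signs to be positive.

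\subsubsection{Upper-bounding $w(\h,S_w)$}

For $\w\in S_w$ and $\nu\geq0$ we have $\h^T\w\leq\sum_{i\in K}(\h_i-\nu)\w_i+\sum_{i\in\Kb}(|\h_i|-\nu)|\w_i|$. Hence
\begin{equation}
w(\h,S_w)\leq B_w=\Big(\sum_{i\in K}(\h_i-\nu)^2+\sum_{i\in\Kb}(|\h_i|-\nu)_+^2\Big)^{1/2}. \label{eq:Bw}
\end{equation}

\subsubsection{Computing an upper bound on $E(B_w^2)$}

Let $\theta\in[\beta,1]$ solve
\begin{equation}
(1-\epsilon)\nu=F_a^{-1}\Big((1+\epsilon)\frac{1-\theta}{1-\beta}\Big),\quad\mbox{where}\quad
\tau=F_a^{-1}\Big(\frac{1-\theta}{1-\beta}\Big),\quad\nu=\frac{2(1-\beta)\phi(\tau)}{\theta}. \label{eq:thw}
\end{equation}
As before $0\leq\tau\leq\nu$, and now $\theta=\beta+2(1-\beta)Q(\tau)$. By (\ref{eq:q}),
\begin{align}
\frac{E(B_w^2)}n=\beta(1+\nu^2)+2(1-\beta)q(\nu)
&\leq\theta(1+\nu^2)+2(1-\beta)(\tau-2\nu)\phi(\tau)\nonumber\\
&=\theta+2(1-\beta)\tau\phi(\tau)-\theta\nu^2. \label{eq:EBw}
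\end{align}
This yields Theorem 4 of \cite{Sto09}.

\begin{theorem}[Weak threshold]\label{thm:weak}
Let the null-space of $A$ be uniformly distributed, and let $\theta,\tau,\nu$ satisfy (\ref{eq:thw}). Fix a set of $k$ locations and a sign for each. If
\[
\alpha>\theta+2(1-\beta)\tau\phi(\tau)-\frac{\big(2(1-\beta)\phi(\tau)\big)^2}{\theta},
\]
then with overwhelming probability (\ref{eq:l1}) recovers every vector whose nonzero components lie in these locations and have these signs.
\end{theorem}
\begin{proof}
Combine (\ref{eq:Bw}), (\ref{eq:EBw}), Corollary \ref{cor:sum}, and Theorem \ref{thm:null}.
\end{proof}

For $\epsilon=0$ we have $\nu=\tau$, and the condition reduces to $\alpha>\theta$.

\subsection{Sectional threshold}

\subsubsection{Upper-bounding $w(\h,S_{sec})$}

The support $K$ is now fixed and the signs are free. We take $B_{sec}$ to be the right side of (\ref{eq:cs}), so that $w(\h,S_{sec})\leq B_{sec}$.

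\subsubsection{Computing an upper bound on $E(B_{sec}^2)$}

Let $\theta\in[\beta,1]$ solve
\begin{equation}
\begin{gathered}
(1-\epsilon)\nu=F_a^{-1}\Big((1+\epsilon)\frac{1-\theta}{1-\beta}\Big),\quad\mbox{where}\\
\tau=F_a^{-1}\Big(\frac{1-\theta}{1-\beta}\Big),\qquad\nu=\frac{2(1-\beta)\phi(\tau)-2\beta\phi(0)}{\theta}.
\end{gathered}\label{eq:thsec}
\end{equation}
Again $0\leq\tau\leq\nu$ and $\theta=\beta+2(1-\beta)Q(\tau)$. From $E|X|=2\phi(0)$ and (\ref{eq:q}),
\begin{align}
\frac{E(B_{sec}^2)}n&=\beta\big(1+\nu^2+4\nu\phi(0)\big)+2(1-\beta)q(\nu)\nonumber\\
&\leq\theta(1+\nu^2)+2(1-\beta)(\tau-2\nu)\phi(\tau)+4\beta\nu\phi(0)\nonumber\\
&=\theta+2(1-\beta)\tau\phi(\tau)-\theta\nu^2. \label{eq:EBsec}
\end{align}
This yields Theorem 5 of \cite{Sto09}.

\begin{theorem}[Sectional threshold]\label{thm:sec}
Let the null-space of $A$ be uniformly distributed, and let $\theta,\tau,\nu$ satisfy (\ref{eq:thsec}). Fix a set $K$ of $k$ locations. If
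\[
\alpha>\theta+2(1-\beta)\tau\phi(\tau)-\frac{\big(2(1-\beta)\phi(\tau)-2\beta\phi(0)\big)^2}{\theta},
\]
then with overwhelming probability (\ref{eq:l1}) recovers every vector supported in $K$.
\end{theorem}
\begin{proof}
Combine (\ref{eq:cs}), (\ref{eq:EBsec}), Corollary \ref{cor:sum}, and Theorem \ref{thm:null}.
\end{proof}

\section{Probabilistic analysis of the null-space characterizations -- signed $\x$}
\label{sec:signed}

When the vector in (\ref{eq:system}) is known to be non-negative, one solves
\begin{equation}
\min\ \|\x\|_1\quad\mbox{subject to}\quad A\x=\y,\quad\x_i\geq0,\ 1\leq i\leq n. \label{eq:l1non}
\end{equation}
By Theorem \ref{thm:null}, the set to be avoided for a fixed support $K$ is $S_w^+$.

\subsection{Weak threshold}

\subsubsection{Upper-bounding $w(\h,S_w^+)$}

Every $\w\in S_w^+$ has $\sum_{i=1}^n\w_i\leq0$, so $\h^T\w\leq\sum_{i=1}^n(\h_i-\nu)\w_i$ for $\nu\geq0$. Since $\w_i\geq0$ on $\Kb$,
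\begin{equation}
w(\h,S_w^+)\leq B_w^+=\Big(\sum_{i\in K}(\h_i-\nu)^2+\sum_{i\in\Kb}(\h_i-\nu)_+^2\Big)^{1/2}. \label{eq:Bnon}
\end{equation}

\subsubsection{Computing an upper bound on $E((B_w^+)^2)$}

Let $\theta\in[\beta,1]$ solve
\begin{equation}
(1-\epsilon)\nu=F_c^{-1}\Big((1+\epsilon)\frac{1-\theta}{1-\beta}\Big),\quad\mbox{where}\quad
\tau=F_c^{-1}\Big(\frac{1-\theta}{1-\beta}\Big),\quad\nu=\frac{(1-\beta)\phi(\tau)}{\theta}. \label{eq:thnon}
\end{equation}
Here $\nu\geq0$ by its definition, so $\nu\geq(1-\epsilon)\nu\geq\tau$. Also $\theta=\beta+(1-\beta)Q(\tau)$. By (\ref{eq:q}),
\begin{align}
\frac{E((B_w^+)^2)}n=\beta(1+\nu^2)+(1-\beta)q(\nu)
&\leq\theta(1+\nu^2)+(1-\beta)(\tau-2\nu)\phi(\tau)\nonumber\\
&\leq\theta+(1-\beta)|\tau|\phi(\tau)-\theta\nu^2. \label{eq:EBnon}
\end{align}
This yields Theorem 7 of \cite{Sto09}.

\begin{theorem}[Weak threshold, non-negative $\x$]\label{thm:non}
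Let the null-space of $A$ be uniformly distributed, and let $\theta,\tau,\nu$ satisfy (\ref{eq:thnon}). Fix a set $K$ of $k$ locations. If
\[
\alpha>\theta+(1-\beta)|\tau|\phi(\tau)-\frac{\big((1-\beta)\phi(\tau)\big)^2}{\theta},
\]
then with overwhelming probability (\ref{eq:l1non}) recovers every non-negative vector supported in $K$.
\end{theorem}
\begin{proof}
Combine (\ref{eq:Bnon}), (\ref{eq:EBnon}), Corollary \ref{cor:sum}, and Theorem \ref{thm:null}.
\end{proof}

\section{Discussion}
\label{sec:discuss}

We have derived the four threshold theorems of \cite{Sto09} from one inequality about one random hyperplane. Iterating that inequality gives the constant and the exponential decay of the failure probability together. For this reason no comparison inequality and no separate concentration step are needed.

The closest antecedent of Lemma \ref{lm:cut} that we know concerns convex cones. For such a cone, $W$ is a two-sided variant of the exponential moment that McCoy and Tropp \cite[Section 4.5]{MT} identify with the generating function of the conic intrinsic volumes. The kinematic formula shows that a random hyperplane section lowers the indices of these volumes by one; see \cite[Section 6.5]{SW}. We have not found in the literature the inequality for arbitrary compact sets, or its direct proof. Several devices used above are classical. The rotation of a Gaussian pair, which separates a point from the direction of differentiation, comes from the Maurey--Pisier proof of concentration \cite{Pisier}. Determining a universal constant from one example is customary in integral geometry. The step from (\ref{eq:cs}) to (\ref{eq:Bs}) is the usual variational bound for a sum of $k$ largest terms, as in \cite{RU}.

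We close with two consequences that were not needed for the thresholds. First, Theorem \ref{thm:escape} gives an escape theorem of Gordon's type for a general set, if one is willing to use concentration. Let $w=Ew(\h,S)$ and suppose that $0<w<\sqrt m$. Since $w(\cdot,S)$ is $1$-Lipschitz, we have $Ee^{t\,w(\h,S)}\leq e^{tw+t^2/2}$ for all real $t$ \cite[Theorem 5.5]{BLM}. Therefore
\[
W(S)\leq2Ee^{\lambda w(\h,S)^2/2}=2Ee^{\sqrt\lambda X\,w(\h,S)}\leq2Ee^{\sqrt\lambda Xw+\lambda X^2/2}
=\frac{2}{\sqrt{1-\lambda}}\exp\Big\{\frac{\lambda w^2}{2(1-\lambda)}\Big\}.
\]
Put $z=w/\sqrt m$ and $\lambda=1-z^2$. Using $\log z\leq-(1-z)-(1-z)^2/2$, we obtain
\[
P(Y\cap S\neq\emptyset)\leq2\exp\Big\{m\Big(\log z+\frac{1-z^2}2\Big)\Big\}\leq2e^{-(\sqrt m-w)^2}.
\]

Second, $\lambda$ need not be small in the proof of Corollary \ref{cor:sum}. Any $\lambda\in(0,1)$ with $\Lambda(\lambda)<0$ suffices. The exponential moments in (\ref{eq:Lambda}) also occur in Stojnic's later improvement of the sectional threshold \cite{Sto13}, which uses an exponential form of Gordon's inequality. Let $J$ be the sum of the last two terms of (\ref{eq:Lambda}) for $B=B_{sec}$. After a change of parameters, the improved condition asks for $c>0$, $\nu\geq0$, and $\lambda\in(0,1)$ such that
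\[
\frac{c^2(1-\lambda)}{2\lambda}+J+\max_{\gamma>0}\Big\{-c\gamma-\frac\alpha2\log\Big(1+\frac c{2\gamma}\Big)\Big\}<0.
\]
The choice $\gamma=c(1-\lambda)/(2\lambda)$ shows that the left side is at least $\Lambda(\lambda)$. Hence the improved sectional bound also follows from Lemma \ref{lm:cut}.

\end{document}
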